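\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{{\mathbb R}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1.}}

\begin{document}

\title{Change of angles and the loss of derivatives for waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the fixed time $L^p$ estimate for the wave equation loses exactly $n|1/p-1/2|$ derivatives, and not $(n-1)|1/p-1/2|$, for some coefficients just below $C^{1,1}$ and in some bounded $C^\infty$ domain. A consequence for local smoothing follows.
\end{abstract}

\bigskip

Let $n\ge2$ and let $\Omega$ be $\R^n$ or a bounded domain with $C^\infty$ boundary. For a real, symmetric, measurable, bounded and uniformly elliptic matrix $A$, let $L=-\operatorname{div}A\nabla$ be the self-adjoint operator with form domain $H^1_0(\Omega)$. The solution of $\partial_t^2u+Lu=0$ with initial position $f$ and no initial velocity is $\cos(t\sqrt L)f$. For $1<p<\infty$, set $\kappa_p=|1/p-1/2|$ and consider the estimate
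\begin{equation}\label{eq:loss}
\|(1+L)^{-\alpha/2}\cos(t\sqrt L)f\|_p\le C\|f\|_p\ .
\end{equation}
The least admissible $\alpha$ is the loss of derivatives at time $t$.

For $L=-\Delta$ on $\R^n$ and $t\neq0$, the loss is $(n-1)\kappa_p$ by \cite{Mi,Pe}. Seeger, Sogge and Stein \cite{SSS} extended this bound to smooth coefficients, and Smith and Sogge \cite{SS1} to the exterior of a strictly convex obstacle. Hassell and Rozendaal \cite{HR} obtained it, in the usual Sobolev scale, for $C^{1,1}$ coefficients and a range of $p$ which is all of $(1,\infty)$ when $n\le3$. Frey and Portal \cite{FP} obtained it for Lipschitz coefficients of a special form, each depending on one variable. To our knowledge, the loss was not known for general coefficients below $C^{1,1}$, nor for general smooth domains. The counterexamples of \cite{SS2,ST} below $C^{1,1}$ are for Strichartz estimates, and the additional loss they exhibit tends to $0$ as the H\"older exponent tends to $2$.

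Tent spaces suggest what the worst case could be. Recall from \cite{cms} that $\|g\|_{T^{p,2}}$ is the $L^p(\R^n)$ norm of
$$
x\mapsto\bigg(\iint_{|y-x|<\tau}|g(\tau,y)|^2\,\frac{dy\,d\tau}{\tau^{n+1}}\bigg)^{\frac12}.
$$
Auscher \cite{A} proved that for $p\le2$, widening the cones by a factor $\lambda$ costs $\lambda^{n\kappa_p}$ more than it does at $p=2$. His argument is that an atom for one aperture is a multiple of an atom for the other, after which one interpolates with the $L^2$ identity. The cost is attained by an atom which gets spread evenly over a ball $\lambda$ times larger. Now a wave of wavelength $h$ travelling for a unit time undergoes such a change of angle with $\lambda=1/h$. In a smooth medium it only occupies an $h$-neighbourhood of a hypersurface, which explains the factor $n-1$. Here we show that it can essentially fill the volume, so that the bound given by change of angles is the true one.

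\begin{theorem}\label{thm:main}
Let $n\ge2$. For every $L$ as above, \eqref{eq:loss} holds when $1<p<\infty$, $t\in\R$ and $\alpha\ge n\kappa_p$. Moreover, there is an operator $L$ of each of the following two kinds for which \eqref{eq:loss} fails whenever $p\ne2$, $0<|t|\le1$ and $\alpha<n\kappa_p$.
\begin{enumerate}
\item[\rm(a)] $\Omega=\R^n$, and $A$ is the identity outside the unit ball, is smooth away from the origin, and belongs to $W^{2,q}_{\rm loc}$ for all $q<\infty$.
\item[\rm(b)] $L$ is the Dirichlet Laplacian of a bounded domain with $C^\infty$ boundary.
\end{enumerate}
\end{theorem}

The positive part is essentially known, see \cite{BDD} for a version on Hardy spaces. We include it because the method of \cite{A} gives it in a few lines. The new part is the sharpness. It comes from the following statement, in which bounded data put almost all their energy into one ball of the size of the wavelength.

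\begin{proposition}\label{prop:focus}
There are operators $L$ of kinds {\rm(a)} and {\rm(b)} with the following property. Given $0<t_0\le1$ and $\varepsilon>0$, there are arbitrarily small $h>0$, a ball $U\subset\Omega$ of radius $h$ and $f\in C_c^\infty(\Omega\cap B(0,5))$, with $A=I$ near the support of $f$, such that $\|\nabla^lf\|_\infty\le h^{-l}$ for $0\le l\le 2n$ and
$$
\bigg(\frac1{|U|}\int_U|\cos(t\sqrt L)f|^2\bigg)^{\frac12}\ge h^{-n/2+\varepsilon}\qquad\text{for } t_0-h\le t\le t_0\ .
$$
\end{proposition}

In particular, for $2\le p<\infty$ and $0\le\alpha\le 2n$, with constants independent of $h$,
\begin{equation}\label{eq:test}
\|\cos(t\sqrt L)f\|_p\ge c\,h^{-n\kappa_p+\varepsilon},\qquad \|(1+L)^{\alpha/2}f\|_p+\|f\|_{W^{\alpha,p}(\R^n)}\le Ch^{-\alpha}.
\end{equation}
The first inequality is H\"older's. The second is clear for $\alpha=0$ and $\alpha=2n$, because $L=-\Delta$ on the support of $f$. It follows in between from the moment inequality for fractional powers.

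\begin{corollary}
Let $0<r<2$ and $p\ne2$. The least $\alpha$ for which \eqref{eq:loss} holds at $t=1$ for all $A$ of class $C^r$ on $\R^n$ is $n\kappa_p$. If $p>2$ and $\alpha<n\kappa_p$, there is such an $A$ for which $\cos\sqrt L$ is not bounded from $W^{\alpha,p}$ to $L^p$.
\end{corollary}

This is Theorem \ref{thm:main}, \eqref{eq:test} and the Sobolev embedding. Thus the hypothesis in \cite{HR} cannot be weakened in the H\"older scale, and the loss jumps by $\kappa_p$ at $C^{1,1}$.

\begin{corollary}
Let $2+2/n<p<\infty$. For both operators of Proposition \ref{prop:focus}, the local smoothing estimate
$$
\|\cos(t\sqrt L)f\|_{L^p((0,1)\times\Omega)}\le C\|(1+L)^{\alpha/2}f\|_p
$$
fails if $\alpha<n\kappa_p-1/p$.
\end{corollary}

For the proof, integrate the $p$th power of the first inequality of \eqref{eq:test} over $t_0-h\le t\le t_0$. On smooth closed manifolds, $\alpha>n\kappa_p-1/2$ suffices when $p\ge 2(n+1)/(n-1)$ \cite{BHS}. The exponent $n\kappa_p-1/p$ is that of the Strichartz estimate, which only asks for $L^2$ data. Our domain is not convex and its boundary is not real analytic; we do not address these cases.

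To prove Proposition \ref{prop:focus}, we send the wave through a fixed number of rows of weak dispersing lenses or mirrors. Each row multiplies the number of sheets of the wave front by a small power of $1/h$, and random delays keep the sheets apart. Several ingredients are classical: geometric optics \cite{Lax}, the expansion of fronts in dispersing billiards \cite{Sinai}, and the coding of orbits by words under strong forcing \cite{AA}. Starting at the middle of an orbit in order to double the time of validity of a semiclassical approximation is an idea found in \cite{AN}. Refocusing through a multiply scattering medium is known in acoustics as time reversal \cite{DRF}.

\medskip

{\bf Proof of Theorem \ref{thm:main}.} For the positive part, we may assume by duality that $p\le2$, and also that $\alpha=n\kappa_p$. If $\Omega$ is bounded, take the direct sum of $L$ and the Dirichlet Laplacian of the exterior. Then $L$ acts on $L^2(\R^n)$ and its heat kernel has a Gaussian upper bound. We use three known consequences. First, $\cos(t\sqrt L)$ enlarges supports by at most $b=C|t|$ \cite{Si}. Second, $m(\sqrt L)$ is bounded on $L^q$, $1<q<\infty$, if all the functions $\lambda^km^{(k)}(\lambda)$ are bounded \cite{DOS}. Third, if $\psi(\lambda)=\lambda^2e^{-\lambda^2}$ and $Qf(\tau,\cdot)=\psi(\tau\sqrt L)f$, then $Q$ maps $L^q$ to $T^{q,2}$ for $1<q<\infty$ (\cite{ADM}, see also \cite{KU}). By duality, $Q^*$ maps $T^{q,2}$ to $L^q$.

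Define
$$
W_zg(\tau,\cdot)=\min(\tau,1)^z\cos(t\sqrt L)\,g(\tau,\cdot)\ .
$$
If $\operatorname{Re}z\ge0$, this is a contraction on $T^{2,2}$. Let $\operatorname{Re}z=n/2$ and let $g$ be a $T^{1,2}$ atom, that is, $g$ is supported in the tent over $B=B(x,r)$ and $\iint|g|^2\,dy\,d\tau/\tau\le|B|^{-1}$. Then $W_zg$ is supported in the tent over $B'=B(x,2r+b)$, and
$$
\iint|W_zg|^2\,\frac{dy\,d\tau}\tau\le\frac{\min(r,1)^n}{|B|}\le\frac{(2+b)^n}{|B'|}\ .
$$
So $W_zg$ is a fixed multiple of an atom, and $W_z$ is bounded on $T^{1,2}$ by the atomic decomposition \cite{cms}. Complex interpolation of this analytic family shows that $W_\alpha$ is bounded on $T^{p,2}$. Finally,
$$
Q^*W_\alpha Q=m(\sqrt L)\cos(t\sqrt L),\qquad m(\lambda)=\int_0^\infty\psi(\tau\lambda)^2\min(\tau,1)^\alpha\,\frac{d\tau}\tau\ .
$$
Here $m(\lambda)$ is comparable to $(1+\lambda)^{-\alpha}$ and $|\lambda^km^{(k)}(\lambda)|\le C_km(\lambda)$. The second fact above applies to $(1+\lambda^2)^{-\alpha/2}/m(\lambda)$, and \eqref{eq:loss} follows.

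For the sharpness, we may assume that $p>2$, $t>0$ and $0\le\alpha<n\kappa_p$. Applying \eqref{eq:loss} to $(1+L)^{\alpha/2}f$ contradicts \eqref{eq:test} when $\varepsilon<n\kappa_p-\alpha$ and $h\to0$.
\qed

\medskip

{\bf Proof of Proposition \ref{prop:focus}.} Write points of $\R^n$ as $(x,y,x')$ with $x'\in\R^{n-2}$. We first work with a model in the $(x,y)$ plane, adapted to one wavelength, and we glue a sequence of models at the end.

Fix an integer $K\ge10$ and set $N=K^2$, $\Theta=4^K$. With $M$ a large parameter, set
\begin{gather*}
R=M^K,\qquad \Lambda=R^3,\qquad \rho=\Lambda^{-3}M^{-N},\qquad h=\Lambda^{-5}\rho^2=\Lambda^{-11}M^{-2N},\\
M_0=\lfloor M/\log M\rfloor,\qquad \eta=(\log M)^{-1/2}.
\end{gather*}
A \emph{word} is an element $w$ of $\{1,\dots,M_0\}^{2N}$. The models depend on \emph{delays} $\delta_{jk}\in[0,1/\Lambda]$, where $1\le j\le2N$ and $1\le k\le M_0$. Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on $n$, on $K$ and on the number of derivatives taken, but not on $M$, $w$ or $\delta$. In particular, losing a constant in each of the $2N$ rows is harmless. The symbol $o(1)$ refers to $M\to\infty$ and is uniform in the same way. Fix $\beta\in C_c^\infty((-\frac12,\frac12))$ with $0\le\beta\le1$ and $\beta=1$ on $[-\frac14,\frac14]$.

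\step{Lenses} Take $V\ge0$ in $C_c^\infty((-1,1))$ with integral $1$, and let $V_j(x)=MV(M(x-j))$. The model for (a) is $L_2=-\partial_xa^{-2}\partial_x-\partial_y^2$, where
$$
a(x,y)=1+\sum_{j,k}V_j(x)\,\beta(Ry-k)\Big(\frac M2\Big(y-\frac kR\Big)^2+\delta_{jk}\Big).
$$
Its rays are the geodesics of $a^2dx^2+dy^2$. We have $0\le a-1\lesssim M^2/R^2$ and $|\nabla a|+|\nabla^2a|\lesssim M^2$, and $a-1$ is supported in a set of area $O(1/R)$. Hence
\begin{equation}\label{eq:W}
\|a-1\|_\infty+\|a-1\|_{W^{2,K/4}}=o(1)\ .
\end{equation}
The \emph{core} $(j,k)$ is the rectangle $|x-j|\le1/M$, $|Ry-k|\le\frac14$. Let $P_0=(\frac12,0)$ and let $E$ be the set $2N+1\le x\le3\Theta$, $|y|\le\eta M/R$.

For a word $w$, put
$$
a_w=1+\sum_jV_j(x)\Big(\frac M2\Big(y-\frac{w_j}R\Big)^2+\delta_{jw_j}\Big).
$$
This equals $a$ on the cores $(j,w_j)$ and outside the slabs $|x-j|\le 1/M$. The metric $a_w^2dx^2+dy^2$ is complete and has curvature $-\partial_y^2a_w/a_w\le0$. Let $d_w(P)$ be the distance from $P_0$ to $P\in E$ in this metric. As vertical lines are geodesics, the geodesic from $P_0$ to $P$ is a graph $y=y(x)$. With $\theta=y'/(a_w^2+y'^2)^{1/2}$ and $v=y-w_j/R$, it satisfies in the $j$th slab
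\begin{equation}\label{eq:ham}
v'=a_w\theta\,(1-\theta^2)^{-1/2},\qquad \theta'=MV_j\,v\,(1-\theta^2)^{1/2}.
\end{equation}

Compare it with a polygonal graph which is horizontal at height $w_j/R$ in each slab. This shows that its length exceeds its horizontal extent by $O(\eta^2M^2/R^2)$. Since $a_w\ge1$, the total variation of $y$ and the slopes between the slabs are $O(\eta M/R)$. In particular $a_w=1+o(1)$ along it. By \eqref{eq:ham}, $v\theta$ is nondecreasing in a slab, so $\theta^2$ is largest at one end of the slab. Thus $\theta=O(\eta M/R)$ everywhere, and $v$ varies by $O(\eta/R)$ across the slab. Integrating the second equation now gives $v=O(\eta/R)$. So the geodesic crosses each core $(j,w_j)$ near its axis, and it is a ray of the model.

It follows that $d_w(P)$ is the minimum of $\int(a_w^2+y'^2)^{1/2}dx$ over the graphs from $P_0$ to $P$ with $|y'|\le M/R$. For each of them, the derivative of this integral in $\delta_{jw_j}$ is $1+o(1)$. Therefore
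\begin{equation}\label{eq:lip}
\begin{gathered}
d_w(P)\text{ is $1$-Lipschitz in $P\in E$},\\
d_w(P)-\textstyle\sum_j\delta_{jw_j}\text{ is $o(1)$-Lipschitz in $\delta$}.
\end{gathered}
\end{equation}

\step{Mirrors} Take a smooth $\chi$ with $0\le\chi\le1$, supported in $(0,2N+\frac12)$ and equal to $1$ on $[\frac12,2N+\frac14]$. The model for (b) is the Dirichlet Laplacian $L_2$ of the domain $y>\varphi(x)/R$, where
$$
\varphi(x)=\chi(x)\frac{x^2}2-\sum_{j,k}\beta\big(M(x-j)-k\big)\Big(\frac{c_0M}2\Big(x-j-\frac kM\Big)^2+R^2\delta_{jk}\Big).
$$
The sum is $O(1/M)$. We fix $c_0>0$ so small that its derivative is at most $1/10$ in modulus for large $M$. Note that
\begin{equation}\label{eq:C}
\|\varphi/R\|_{C^K}=O(1/M)\ .
\end{equation}
In this model we set $a=1$, and rays are billiard trajectories. The core $(j,k)$ is the boundary arc over $|M(x-j)-k|\le\frac14$. It lies on a concave parabola and has curvature $\simeq M/R$. Let $P_0=(\frac12,\frac1{4R})$ and let $E$ be the set
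$$
2N+1\le x\le3\Theta,\qquad \big|Ry-2N^2-(2N+\tfrac12)(x-2N)\big|\le\eta\ .
$$

For $P\in E$, let $d_w(P)$ be the least length of a broken line $P_0P_1\cdots P_{2N}P$ with $P_j$ on the core $(j,w_j)$. On any such line, the segment leaving $P_j$ has slope $(j+\frac12+o(1))/R$. Hence the derivative of the length in $\delta_{jw_j}$, at fixed abscissae, is $1+o(1)$, and \eqref{eq:lip} holds again. Its derivative in the abscissa $x_j$ of $P_j$ is
$$
R^{-2}\big(j-\varphi'(x_j)+o(1)\big)=R^{-2}\big(c_0(M(x_j-j)-w_j)+o(1)\big).
$$
So the vertices of a minimizer are within $o(1/M)$ of the centres of the cores, and the law of reflection holds at each of them, with grazing angle $\simeq1/R$. The segments stay above the boundary. Indeed $|\varphi'-j|\le0.35$ for $|x-j|\le\frac14$, $1\le j\le 2N$, and elsewhere they pass at a height $\gtrsim1/R$ above it. Thus a minimizer is a ray.

\step{Beams} From now on we treat both models together. Fix $w$. Let $\Gamma$ be the ray just found from $P_0$ to the midpoint of the left side of $E$. Parametrize it by arclength $s$, with $\Gamma(0)=P_0$, and continue it to $-\frac18\le s\le2\Theta+1$. Let $s_j$, $0\le j\le2N$, be the time at which its abscissa is $j+\frac12$.

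Consider a ray whose position and direction $z$ at time $s_j$ are within $1/\Lambda$ of those of $\Gamma$. Between $s_j$ and $s_{j\pm1}$ it meets the same core as $\Gamma$. Its position and direction at time $s$, the value of $a$ there, and the time of reflection are smooth functions of $(s,z)$, on each side of the reflection if there is one. Their derivatives of order $l\ge1$ are $O(\Lambda^l)$. For lenses, this is because in the variables $M(x-j)$, $Rv$, $R\theta/M$, the right hand sides of \eqref{eq:ham} are bounded with all their derivatives. For mirrors, the time of reflection solves an equation with bounded derivatives whose derivative in time has modulus $\simeq1/R$, so its derivatives of order $l$ are $O(R^{2l-1})$.

A normal Jacobi field $J$ along such a ray is affine in free flight and solves $J''=MV_ja^{-1}J$ in a lens. At a mirror, it is continuous and $J'$ jumps by $J$ times twice the curvature divided by the sine of the grazing angle, a factor $\simeq M$. We draw two conclusions, valid in both directions of time. The differential of the passage from $s_j$ to $s_{j\pm1}$ is $O(M)$. And if $J$ is positive and nondecreasing at $s_j$ in the direction of travel, then it remains so, and it has been multiplied by at least $cM$ at distance $\frac14$ beyond the core.

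Let $\Sigma$ be the geodesic orthogonal to $\Gamma$ at $\Gamma(s_N)$; it is a straight line near that point. For $|\sigma|\le1$, let $X(s,\sigma)$ be the ray which crosses $\Sigma$ orthogonally at time $s_N$, at signed distance $\rho\sigma$ from $\Gamma(s_N)$. Let $z_j(\sigma)$ be its position and direction at time $s_j$, and let $i=|j-N|$. We claim that
\begin{equation}\label{eq:z}
|\partial_\sigma^kz_j|\lesssim\Lambda^{2k-2}(\rho M^i)^k,\qquad k\ge1\ .
\end{equation}
This is clear for $i=0$. In passing from $i$ to $i+1$ by the chain rule, the term containing the differential of the passage gains a factor $O(M)$. A term containing a derivative of order $l\ge2$ is $O(\Lambda^l\Lambda^{2k-2l}(\rho M^i)^k)$. This proves \eqref{eq:z}. As $\rho M^i\le\Lambda^{-3}$, the induction also keeps the rays within $1/\Lambda$ of $\Gamma$ at the times $s_j$. In the same way, any of the smooth functions $F(s,z)$ listed above satisfies
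\begin{equation}\label{eq:F}
|\partial_s^l\partial_\sigma^kF(s,z_j(\sigma))|\lesssim\Lambda^{l+2k-1}(\rho M^i)^k,\qquad k\ge1\ .
\end{equation}

By the Gauss lemma, which persists after reflection, the metric in the coordinates $(s,\sigma)$ is $ds^2+J^2d\sigma^2$. Here $J$ is the Jacobi field with $J=\rho$ and $J'=0$ at $s_N$. It is $\gtrsim\rho M^i$ from the time $s_j$ outwards. Combining this with \eqref{eq:F}, we obtain
\begin{equation}\label{eq:J}
\begin{gathered}
J\ge\rho,\qquad J\simeq\Lambda^{-3}\quad\text{if } |s|\le\tfrac18\text{ or } s\ge s_{2N},\\
|\partial^\mu J|+|\partial^\mu\partial_\sigma X|\lesssim\Lambda^{2|\mu|}J,\qquad |\partial^\mu a|+|\partial^\mu\partial_sX|\lesssim\Lambda^{2|\mu|},
\end{gathered}
\end{equation}
where $\partial^\mu$ acts in $(s,\sigma)$. The times of reflection have all their $\sigma$-derivatives $O(1)$.

Reflections cut the beam into \emph{legs}, numbered from $0$; for lenses there is a single leg. On each leg, $X$ is one-to-one. Indeed, the rays are graphs over $x$, and since $J>0$, both their heights and the abscissae of their reflections are strictly monotone in $\sigma$. The part of the beam with $x\ge2N+1$ lies in $E$, because the last segment of $\Gamma$ deviates from the axis of $E$ by $O(\eta)$ times the height of $E$.

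For $P=X(s,\sigma)\in E$, write $s=s_w(P)$. Then
\begin{equation}\label{eq:comp}
s_w(P)\le d_w(P)\le s_w(P)+2\rho^2.
\end{equation}
For the upper bound, follow $\Gamma$ up to time $s_N-\frac18$, go straight to $X(s_N+\frac18,\sigma)$, and follow that ray. For the lower bound, a minimizing path crosses $\Sigma$, so it is enough that the rays of the beam are shortest paths from $P_0$ and $P$ to $\Sigma$. For lenses this holds by nonpositive curvature. For mirrors, let each vertex range over the convex region below the parabola of its core, and let the end point range over $\Sigma$. The length is a convex function of these points, and the rays satisfy the first order conditions for a minimum.

\step{Choice of the delays} We claim that for large $M$ one can choose $\delta$ so that
\begin{equation}\label{eq:mult}
\#\{w:\ P\text{ is in the beam of $w$ and } s_w(P)\in I\}\le2^N
\end{equation}
for all $P\in E$ and all intervals $I$ of length $\rho^2$.

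Take the $\delta_{jk}$ independent and uniform in $[0,1/\Lambda]$. Identify $w$ with the vector $(1_{w_j=k})_{j,k}$. An affine subspace of dimension $d$ contains at most $2^d$ vectors with entries $0$ or $1$, since it projects injectively on some $d$ coordinates. Fix a $\rho^2$-net of $E$ with $O(\rho^{-4})$ points. If \eqref{eq:mult} fails, then by \eqref{eq:lip} and \eqref{eq:comp} there are a point $P$ of the net and affinely independent words $w^0,\dots,w^N$ such that
$$
|d_{w^l}(P)-d_{w^0}(P)|\le5\rho^2,\qquad 1\le l\le N\ .
$$
Fix $P$ and these words. Choose $N$ coordinates $(j,k)$ on which the vectors $w^l-w^0$ are independent, and freeze the other delays. By \eqref{eq:lip}, the $N$ differences above are given by an invertible matrix with entries in $\{0,\pm1\}$, plus an $o(1)$-Lipschitz map. There are finitely many such matrices. So the inequalities confine the free delays to a set of diameter $O(\rho^2)$, which has probability $O((\Lambda\rho^2)^N)$. Altogether, \eqref{eq:mult} fails with probability
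$$
\lesssim\rho^{-4}M^{2N(N+1)}(\Lambda\rho^2)^N=\Lambda^{12-5N}M^{6N}=o(1)\ .
$$
This proves the claim, and we fix such a $\delta$.

\step{Geometric optics} Let $L=L_2-\Delta_{x'}$. On a leg, $dx\,dy=D\,ds\,d\sigma$ with $D=J/a$, and
$$
-D^{1/2}L_2D^{-1/2}=\partial_s^2+\mathcal B,\qquad \mathcal B=\partial_\sigma J^{-2}\partial_\sigma+q\ ,
$$
where $q=-D^{-1/2}\big(\partial_s^2+\partial_\sigma J^{-2}\partial_\sigma\big)D^{1/2}$. By \eqref{eq:J},
$$
|\partial^\mu J^{-2}|\lesssim\rho^{-2}\Lambda^{2|\mu|},\qquad |\partial^\mu q|\lesssim\rho^{-2}\Lambda^{4+2|\mu|}.
$$
Define
$$
b_0=\beta(\sigma),\qquad b_{k+1}(s,\sigma)=-\frac12\int_{s_N}^s\big[(\partial_s^2+\mathcal B)b_k\big](s',\sigma)\,ds',
$$
the integrand being computed on each leg separately. The $b_k$ are smooth on each closed leg, continuous across reflections, and supported in $|\sigma|\le\frac12$. Since the times of reflection have bounded derivatives, induction on $k$ gives $|\partial^\mu b_k|\lesssim\rho^{-2k}\Lambda^{4k+2|\mu|}$, that is,
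\begin{equation}\label{eq:b}
h^k|\partial^\mu b_k|\lesssim\Lambda^{2|\mu|-k}.
\end{equation}

Take a smooth $\phi\ge0$ on $\R^{n-1}$, with integral $1$ and compact support in $\{(\omega,\xi):1<\omega<2,\ |\xi|<\omega/2\}$. Set
$$
\Phi_k(t,s,x')=\int(i\omega)^{-k}\,e^{i(s\omega+x'\cdot\xi-t\sqrt{\omega^2+|\xi|^2})/h}\,\phi(\omega,\xi)\,d\omega\,d\xi\ .
$$
These are free waves in $(s,x')\in\R^{n-1}$, and $h\partial_s\Phi_k=\Phi_{k-1}$. Let $0\le t\le2\Theta$. By integration by parts, $\Phi_k$ and its derivatives are $O(h^m)$ for every $m$ at distance at least $\frac1{16}$ from the cap
$$
S_t=\{(s,x'):\ |(s,x')|=t,\ |x'|\le s/2\}\ .
$$
For $t\ge1$, polar coordinates and stationary phase give the usual bound
\begin{equation}\label{eq:Phi}
|\nabla^l\Phi_k|\lesssim h^{\frac{n-2}2-l}\Big(1+\frac{\big|\,|(s,x')|-t\,\big|}h\Big)^{-2}.
\end{equation}
Let $\zeta(s,x')$ be a smooth cutoff, equal to $1$ within $\frac1{16}$ of the union of these caps and supported within $\frac18$ of it. On the leg numbered $j$ of the beam of $w$, consider
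$$
(-1)^j\,\zeta\,D^{-1/2}\sum_{k=0}^{k_0}h^kb_k\Phi_k\ ,
$$
extended by zero. Let $u$ be the sum of these functions over all legs and all words. It is smooth up to the boundary and compactly supported. It satisfies the Dirichlet condition exactly, because two consecutive legs have the same values of $s$, $\sigma$, $D$ and $b_k$ on the mirror between them.

By the definition of the $b_k$, the sum telescopes:
$$
(\partial_t^2-\partial_s^2-\Delta_{x'}-\mathcal B)\sum_{k=0}^{k_0}h^kb_k\Phi_k=2h^{k_0}(\partial_sb_{k_0+1})\Phi_{k_0}=O(h^{-1}\Lambda^{-k_0})\ .
$$
The terms where $\zeta$ is differentiated are $O(h^m)$ for every $m$. The number of words, $D^{-1/2}$ and $1/h$ are bounded by fixed powers of $M$. So we may fix $k_0$, depending on $n$ and $K$, such that $\|(\partial_t^2+L)u(t)\|_2\lesssim h^n$ for $0\le t\le2\Theta$. By Duhamel's formula, for $10N\le T\le\Theta$ and $0\le t\le T$,
\begin{equation}\label{eq:duh}
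\big\|u(t)+u(2T-t)-2\cos((T-t)\sqrt L)\,u(T)\big\|_2\lesssim h^n.
\end{equation}
This remains true for any operator $L$, of the class considered here, which coincides with the model near the support of $u$.

\step{The two ends} Let $U$ be the ball of radius $ch$ centred at $(P_0,0)$, with $c$ small, and let $0\le t\le ch$. For every word, $U$ meets only the leg numbered $0$. On $U$ we have $|s|\le ch$, $|\sigma|\le\frac14$, $D\simeq\Lambda^{-3}$ and $\operatorname{Re}\Phi_0\ge\frac12$. The terms with $k\ge1$ are smaller by a factor $O(1/\Lambda)$, by \eqref{eq:b}. Hence all the words add up, and
\begin{equation}\label{eq:up}
\operatorname{Re}u(t)\gtrsim M_0^{2N}\Lambda^{3/2}\ge\Lambda^{-12}h^{-1}\Lambda^{3/2}\qquad\text{on } U\ .
\end{equation}
On the other hand, $u(2T-t)=O(h^n)$ on $U$.

Let $f_0$ be $u(T)$ multiplied by a fixed smooth function of $x$, equal to $0$ for $x\le2N+2$ and to $1$ for $x\ge2N+3$. The cap $S_T$ lies in $s\ge 8N$, so $\|f_0-u(T)\|_2\lesssim h^n$. On the support of $f_0$ we have $(x,y)\in E$, $D\simeq\Lambda^{-3}$, and the planar gradient is $(\partial_sX)\partial_s+J^{-2}(\partial_\sigma X)\partial_\sigma$. By \eqref{eq:J}, \eqref{eq:b} and \eqref{eq:Phi}, each derivative costs at most $\Lambda^5+h^{-1}\lesssim h^{-1}$. Thus, at a point $(P,x')$,
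$$
|\nabla^lf_0|\lesssim\Lambda^{3/2}h^{\frac{n-2}2-l}\sum_w\Big(1+\frac{\big|\,|(s_w(P),x')|-T\,\big|}h\Big)^{-2},
$$
where the sum is over the words whose beam contains $P$ and for which $|x'|\le s_w(P)$. In that range, $|(s,x')|$ has $s$-derivative at least $1/\sqrt2$. Since $h\le\rho^2$, the sum is $O(1)$ by \eqref{eq:mult}.

Put $f=\Lambda^{-3/2}h^{-(n-2)/2}f_0$. With \eqref{eq:duh} and \eqref{eq:up}, we have shown that for $T-ch\le t\le T$,
\begin{equation}\label{eq:end}
\|\nabla^lf\|_\infty\lesssim h^{-l},\qquad \bigg(\frac1{|U|}\int_U|\cos(t\sqrt L)f|^2\bigg)^{\frac12}\gtrsim\Lambda^{-12}h^{-n/2}.
\end{equation}
The constants are uniform in $T\in[10N,\Theta]$, and $\Lambda^{12}\le h^{-18/K}$ because $N=K^2$.

\step{Gluing} If $n\ge3$, multiply $a-1$, or $\varphi$, by a smooth function of $x'$ with values in $[0,1]$, equal to $1$ for $|x'|\le2N$ and to $0$ for $|x'|\ge4N$. By the choice of $\zeta$, this does not change the model near the support of $u$. Then shrink space and time by the factor $4^{-K}$. The perturbation now has diameter $O(K^24^{-K})$ with a constant depending only on $n$, and the admissible times $T$ fill $[10K^24^{-K},1]$. We do this for all large $K$, choosing $M=M_K$ inductively.

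For (a), translate the $K$th model by $2^{-K}$ in the $y$ direction. For large $M_K$, its perturbation and its beams lie in $|y-2^{-K}|<2^{-K-2}$, and these strips are disjoint. By \eqref{eq:W}, we may also require that the perturbation has norm at most $2^{-K}$ in $L^\infty\cap W^{2,K/4}$. Let $a-1$ be the sum of the perturbations and $A=\operatorname{diag}(a^{-2},1,\dots,1)$. This matrix is as in (a).

For (b), translate the $K$th model by $-2^{-K}$ in the $x$ direction. The perturbations of the hyperplane $y=0$ then have disjoint supports, which accumulate at the origin from the left. By \eqref{eq:C}, we may require that the $K$th one has $C^K$ norm at most $2^{-K}$. We also require it to be lower than the last legs of all the earlier beams, which pass over it. The sum of the perturbations is a $C^\infty$ function. Let $\Omega$ be a bounded smooth domain which coincides in $B(0,5)$ with the region above its graph.

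In both cases, the $K$th function $u$ is supported in $B(0,5)$ and $L$ coincides with the $K$th model near its support. So the rescaled form of \eqref{eq:end} holds for $L$. Its constants depend only on $n$ and $K$, and we take $M_K$ so large that they are absorbed by a factor $h^{1/K}$. Given $t_0$ and $\varepsilon$, choose $K$ large and the rescaled time $T$ equal to $t_0$. Renaming $c4^{-K}h$ as $h$ and dividing $f$ by a constant gives the proposition.
\qed

\begin{thebibliography}{99}

\bibitem{AN} N. Anantharaman and S. Nonnenmacher, Half-delocalization of eigenfunctions for the Laplacian on an Anosov manifold, \textit{Ann. Inst. Fourier} 57 (2007).

\bibitem{AA} S. Aubry and G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, \textit{Physica D} 43 (1990).

\bibitem{A} P. Auscher, Change of angle in tent spaces, \textit{C. R. Math. Acad. Sci. Paris} 349 (2011).

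\bibitem{ADM} P. Auscher, X. T. Duong and A. McIntosh, Boundedness of Banach space valued singular integral operators and Hardy spaces, preprint (2005).

\bibitem{BHS} D. Beltran, J. Hickman and C. D. Sogge, Variable coefficient Wolff-type inequalities and sharp local smoothing estimates for wave equations on manifolds, \textit{Anal. PDE} 13 (2020).

\bibitem{BDD} T. A. Bui, P. D'Ancona and X. T. Duong, On sharp estimates for Schr\"odinger groups of fractional powers of nonnegative self-adjoint operators, \textit{J. Differential Equations} (2024).

\bibitem{cms} R. Coifman, Y. Meyer and E. M. Stein, Some new function spaces and their applications to harmonic analysis, \textit{J. Funct. Anal.} 62 (1985).

\bibitem{DRF} A. Derode, P. Roux and M. Fink, Robust acoustic time reversal with high-order multiple scattering, \textit{Phys. Rev. Lett.} 75 (1995).

\bibitem{DOS} X. T. Duong, E. M. Ouhabaz and A. Sikora, Plancherel-type estimates and sharp spectral multipliers, \textit{J. Funct. Anal.} 196 (2002).

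\bibitem{FP} D. Frey and P. Portal, $L^p$ estimates for wave equations with specific $C^{0,1}$ coefficients, arXiv preprint (2020).

\bibitem{HR} A. Hassell and J. Rozendaal, $L^p$ and $\mathcal H^p_{FIO}$ regularity for wave equations with rough coefficients, \textit{Pure Appl. Anal.} 5 (2023).

\bibitem{KU} P. C. Kunstmann and M. Uhl, Spectral multiplier theorems of H\"ormander type on Hardy and Lebesgue spaces, \textit{J. Operator Theory} 73 (2015).

\bibitem{Lax} P. D. Lax, Asymptotic solutions of oscillatory initial value problems, \textit{Duke Math. J.} 24 (1957).

\bibitem{Mi} A. Miyachi, On some estimates for the wave equation in $L^p$ and $H^p$, \textit{J. Fac. Sci. Univ. Tokyo} 27 (1980).

\bibitem{Pe} J. C. Peral, $L^p$ estimates for the wave equation, \textit{J. Funct. Anal.} 36 (1980).

\bibitem{SSS} A. Seeger, C. D. Sogge and E. M. Stein, Regularity properties of Fourier integral operators, \textit{Ann. of Math.} 134 (1991).

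\bibitem{Si} A. Sikora, Riesz transform, Gaussian bounds and the method of wave equation, \textit{Math. Z.} 247 (2004).

\bibitem{Sinai} Ya. G. Sinai, Dynamical systems with elastic reflections, \textit{Russian Math. Surveys} 25 (1970).

\bibitem{SS1} H. F. Smith and C. D. Sogge, $L^p$ regularity for the wave equation with strictly convex obstacles, \textit{Duke Math. J.} 73 (1994).

\bibitem{SS2} H. F. Smith and C. D. Sogge, On Strichartz and eigenfunction estimates for low regularity metrics, \textit{Math. Res. Lett.} 1 (1994).

\bibitem{ST} H. F. Smith and D. Tataru, Sharp counterexamples for Strichartz estimates for low regularity metrics, \textit{Math. Res. Lett.} 9 (2002).

\end{thebibliography}

\end{document}
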